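\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sub}[2]{\bigskip\noindent #1) {\bf #2.}\par\nopagebreak\smallskip}
\newcommand{\pa}[1]{\medskip\noindent{\bf #1.}}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\title{Polynomial hulls of knotted and unknotted tori fibered over the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{totally real torus, polynomial hull, holomorphic disc, braid}
\subjclass[2020]{32E20}

\begin{document}

\begin{abstract}
We prove that the polynomial hull of an unknotted $n$-sheeted torus over the circle is, over the open disc, a union of $n$-sheeted holomorphic discs. As soon as there are two of them, it is bounded by a Levi-flat solid torus. For knotted tori we construct hulls with interior points which contain no finitely sheeted curve. This happens for 2 sheets and every odd winding number larger than 1, and for 3 sheets even when the braid bounds a holomorphic disc.
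\end{abstract}

\maketitle

\section{Introduction}

Denote by $(z,w)$ the coordinates of $\C^2$, by $D$ the open unit disc and by $S^1$ its boundary. An {\it $n$-sheeted torus} is a smooth torus $M\subset S^1\times\C$ on which $z$ is a submersion whose fibers consist of $n$ curves. Filling in these curves gives a solid torus $Y$, the {\it vertical filling}, which has the same polynomial hull $\hat Y$ as $M$. The problem is to describe the part $\hat Y|_D$ of the hull lying over $D$.

The core of $Y$ is a closed braid with one component. Its conjugacy class in the braid group $B_n$ is the {\it type} of $M$. Its exponent sum $e(M)$ in the standard generators $\sigma_i$ is the {\it winding number} of $M$. We say that $M$ is {\it unknotted} if the braid closes up to the trivial knot.

\medskip
For $n=1$, Forstneri\v c \cite{F2} and Slodkowski \cite{S2} showed that $\hat Y|_D$ is a union of holomorphic graphs with boundary in $M$. Duval and Lawrence \cite{DL} obtained the analogous description by 2-sheeted discs for $n=2$ and $e(M)=1$, after a special case due to Whittlesey \cite{W}. \v Cerne \cite{Ce} studied the deformations of a given curve with boundary in a fibered torus. We know of no description of the hull valid for all the tori of any other type.

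The tori of Duval and Lawrence are unknotted, and this turns out to be all that is needed. Call {\it horizontal disc} a holomorphic map $f=(f_1,f_2):D\to\C^2$, smooth up to the boundary, where $f_1$ is a Blaschke product of degree $n$. It is {\it attached} to $M$ if $f(\partial D)\subset M$.

\begin{theorem}
Let $M$ be an unknotted $n$-sheeted torus with $\hat Y|_D\neq\emptyset$. Then $e(M)=n-1$ and $\hat Y|_D$ is a union of embedded horizontal discs attached to $M$. Either it is a single disc, or the boundary of $\hat Y$ in $\overline D\times\C$ is a smooth Levi-flat solid torus, bounded by $M$ and foliated by such discs.
\end{theorem}

The braid is not assumed to be conjugate to some $\sigma_1^{\pm1}\cdots\sigma_{n-1}^{\pm1}$. From $n=4$ on there are other unknotted types \cite{Mo}.

For a knotted torus one would hope to replace discs by Riemann surfaces of higher genus, as in the model $(|w^2-z^3|=\frac12)$. This fails, even if any finite number of sheets is allowed. Recall that a braid is {\it quasipositive} if it is a product of conjugates of the $\sigma_i$. By Rudolph \cite{R} these are the braids which bound an $n$-sheeted holomorphic curve over a disc. Let $\Theta_k=(\sigma_1\cdots\sigma_{k-1})^k$ be the full twist on the first $k$ strands.

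\begin{theorem}
Let $\beta\in B_n$ close up to a knot. Suppose that

{\rm(a)} $\beta$ is quasipositive with exponent sum larger than $n-1$, or

{\rm(b)} $\beta=\Theta_k\,b\,Q$ with $2\le k\le n$, $b\in B_{k-1}$ arbitrary and $Q$ quasipositive.

\noindent Then there is a torus of type $\beta$ whose hull has non empty interior but contains no closed analytic curve of $D\times\C$. In particular every compact Riemann surface with boundary in $Y$ is vertical.
\end{theorem}

For $n\ge3$ the braids $\Theta_3\sigma_1^m\sigma_2\cdots\sigma_{n-1}$, $m$ odd, realize all the possible winding numbers. So the hypothesis $e(M)=n-1$ cannot replace unknottedness in Theorem 1, and a non empty $\hat Y|_D$ does not force the braid to be quasipositive. Up to 3 sheets Theorem 1 is optimal.

\begin{corollary}
{\rm(i)} For $2$ sheets, $\hat Y|_D$ is empty if $e(M)<0$ and is a union of horizontal discs if $e(M)=1$. Every other type falls under Theorem 2.

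{\rm(ii)} For $3$ sheets, every knotted quasipositive type falls under Theorem 2.

{\rm(iii)} Consider a type with at most $3$ sheets containing a torus with $\hat Y|_D\ne\emptyset$. Then Theorem 1 holds for all the tori of this type if and only if it is unknotted.
\end{corollary}

For instance (ii) applies to $\sigma_2\sigma_1^3\sigma_2\sigma_1^{-3}$, which closes up to the knot $8_{20}$ and bounds an embedded horizontal disc. We do not know whether (iii) remains true for $n\ge4$. The only undecided types are the knotted quasipositive ones with exponent sum $n-1$ which are not of the form (b). We also leave open whether the hull of a knotted torus is always a union of discs when infinitely many sheets are allowed.

\medskip
The main point in Theorem 1 is to find a first disc. In \cite{DL} it comes from a surgery on two graphs. We extract it from the Bedford--Klingenberg fillings of a sequence of spheres. The idea of approaching a torus by long spheres is due to Duval and Gayet \cite{DG}, who place them in a covering which unwinds the torus. Here such a covering is not known in advance to exist, so we roll the spheres around the torus. Once the disc is found, we apply the continuity method of \cite{F2,DL} from the inside out. The hulls of Theorem 2 contain unions of local curves which cannot be closed up with finitely many sheets.

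We begin with some background.

\section{Background}

Put $\T=\R/2\pi n\Z$ and write $Y=\bigcup_{s\in\T}\{e^{is}\}\times Y_s$, where $Y_s$ is a closed disc moving smoothly with $s$. A {\it section} is a loop $(e^{is},g(s))$ with $g(s)\in Y_s$. It is a {\it core} if it avoids $M$.

\sub{a}{Polynomial hull}

We have $\hat Y|_{S^1}=Y$. Over $D$ the hull satisfies Rossi's local maximum principle (see \cite{St}). In particular a compact open subset of $\hat Y$ which avoids $Y$ is empty. Moreover $(D\times\C)\setminus\hat Y$ is pseudoconvex \cite{S1}.

\pa{Sheets} Suppose $\hat Y|_D\ne\emptyset$. Then for each $s\in\T$ the fiber of $\hat Y$ over $re^{is}$ meets any given neighborhood of $Y_s$ when $r<1$ is close to 1.

Indeed let $U\subset D$ be a domain and $X$ a non empty open and closed subset of $\hat Y|_U$. Its projection is closed in $U$. If it were not all of $U$, we could pick $z_1\in U$ outside it and closer to it than to $\partial U$, and $1/(z-z_1)$ would violate the local maximum principle. So no fiber of $\hat Y$ over $D$ is empty. For $r_0<r<1$ the fiber over $re^{is}$ splits into $n$ parts, close to the discs $Y_{s+2\pi l}$. By the same argument the set of $(r,s)$ for which the part close to $Y_s$ is non empty is open and closed in $(r_0,1)\times\T$. The assertion follows.

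\pa{A criterion} Let $K\subset\overline D\times\C$ be compact. If each point of $K|_D$ lies on a germ of analytic curve contained in $K$, then $K$ is contained in the hull of $K|_{S^1}$. Indeed for a polynomial $P$ and $\eta>0$ the function $|P|^2+\eta(|z|^2+|w|^2)$ cannot reach its maximum on $K$ at such a point.

\pa{Rational convexity} The torus $M$ is totally real and rationally convex, hence lagrangian for some K\"ahler form on $\C^2$ (see \cite{DS} and \cite[\S1]{DL}).

\sub{b}{Holomorphic discs}

We adapt \cite[\S1]{DL} to $n$ sheets. A bounded holomorphic disc whose cluster set at the boundary lies in $M$ is smooth up to the boundary \cite{Ch}. Either it is {\it vertical}, a branched covering of some $Y_s$, or $f_1$ is a Blaschke product whose degree is a positive multiple of $n$.

\pa{Winding number} Let $\Delta=f(\overline D)$ be a horizontal disc with boundary in $Y$. Then $\partial\Delta$ is a section and $\Delta=(P=0)$, where $P$ is monic of degree $n$ in $w$, with coefficients holomorphic in $D$ and smooth up to $S^1$. The winding number of the discriminant of $P$ is $e(M)$. So the function
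$$P_w(f(\zeta))=\prod_{f_1(\zeta')=f_1(\zeta),\ \zeta'\ne\zeta}\big(f_2(\zeta)-f_2(\zeta')\big)$$
has $e(M)$ zeros. At a point where $f_1$ has local degree $d$ it vanishes to order at least $d-1$. Equality holds exactly when $f$ is an immersion at this point and no other point has the same image. Therefore $e(M)\ge n-1$, with equality if and only if $\Delta$ is embedded.

In the rest of b) we assume $e(M)=n-1$.

\pa{Index} The {\it index} $m(\Delta)$ of a horizontal disc attached to $M$ is the winding number of $P$ along a core. It is the linking number of $\partial\Delta$ with the core, and equals $\mu(\Delta)-1$ in the notation of \cite{DL}. Call {\it inner disc} a horizontal disc whose boundary is a core. If $\Delta_0$ is an inner disc, then $m(\Delta)$ counts the zeros of $P$ on $\Delta_0$, so $m(\Delta)\ge0$.

\pa{Deformation} (Compare \cite{F1,Ce}.) Let $M_t=(\rho=t)$ be tori foliating a neighborhood of $M$ in $S^1\times\C$, with $\rho_w\ne0$. Let $\Delta=(P=0)$ be attached to $M$ with index 0. We claim that the nearby discs attached to the $M_t$ form a smooth surface on which $t$ is a submersion, and that a non zero tangent vector $\dot P$ to this surface vanishes nowhere on $\Delta$.

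Work with coefficients of H\"older class $C^{l,\alpha}$. The equation is $\rho(e^{is},g(s))=t$, where $g(s)$ is the root of $P(e^{is},\cdot)$ near $Y_s$. Its linearization is
$$(\dot P,\dot t)\mapsto-2\Re(\rho_w\dot P/P_w)-\dot t .$$
As $\Delta$ is smooth, Weierstrass division identifies the polynomials $\dot P$ of degree less than $n$ with the holomorphic functions on $\Delta$. The winding number of $P_w/\rho_w$ along $\partial\Delta$ is $m(\Delta)=0$. So the linearization reads $a\Re(\dot P/h)-\dot t$, where $a>0$ on $\partial\Delta$ and $h$ is holomorphic without zeros on $\Delta$. It is onto, even for fixed $\dot t$, and its kernel has dimension 2. In the kernel, either $\dot t=0$ and $\dot P/h$ is an imaginary constant, or $\Re(\dot P/h)$ has the sign of $\dot t$ everywhere on $\Delta$. The implicit function theorem gives the claim.

\pa{Compactness} Let $\Delta_j$ be horizontal discs of index 0 attached to tori converging smoothly to $M$. These tori are lagrangian for exact forms close to a fixed K\"ahler form, and the homology class of $\partial\Delta_j$ is fixed. So the areas are bounded. By Gromov's theorem \cite{G,IS} a subsequence converges to a union of discs attached to $M$ with the same total boundary class. Counting degrees, exactly one of them, $\Delta$, is not vertical, and it is horizontal. Each vertical one links the core positively. Hence $m(\Delta)\le0$. If $m(\Delta)=0$ there is no vertical disc and the convergence is smooth.

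\pa{Uniqueness} If $m(\Delta)<0$, then $\Delta$ is the only horizontal disc attached to $M$.

Suppose $\Delta'$ is another one, and let $g,g'$ be the two boundary sections. The set $Z=(g=g')$ is a proper closed subset of the circle. By polynomial approximation there is a holomorphic function $H$ on $\Delta'$, smooth up to the boundary, which points strictly into $Y_s$ for $s\in Z$. Let $H_1$ be the inner normal of $Y_s$ at $g'(s)$. For small $\tau>0$ the segment joining $g'+\tau H$ to the core $g'+\tau H_1$ never meets $g$. So $P$ has negative winding number along $g'+\tau H$. This is absurd since this loop bounds a holomorphic disc.

\pa{Generation} Suppose that $Y$ has an inner disc $\Delta_0=(P_0=0)$. On a solid torus slightly larger than $Y$ choose a function $\rho$ with values in $[0,2]$, equal to $|P_0|$ near $\partial\Delta_0$, smooth with $\rho_w\ne0$ off $\partial\Delta_0$, whose levels $M_t$ are $n$-sheeted tori with $M_1=M$. We claim that the discs of index 0 attached to $M_t$ foliate a smooth solid torus $\Sigma_t$ bounded by $M_t$, and that $\Sigma_t$ is the boundary in $\overline D\times\C$ of the compact set
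$$K_t=\Delta_0\cup\bigcup_{0<t'\le t}\Sigma_{t'}.$$

For small $t$ these discs are the $(P_0=c)$, $|c|=t$. Indeed on such a disc $P_0$ has no zero, and it has constant modulus on the boundary. Fix a small $t_0$. All indices are non negative because of $\Delta_0$. So by compactness and deformation, the discs of index 0 with $t_0\le t\le2$ form a compact surface with boundary. For each $s$, evaluating the boundary section at $s$ is a local diffeomorphism from this surface to the annulus $(t_0\le\rho\le2)$ of the corresponding fiber, and it preserves the boundaries. It is therefore a covering, of degree 1 as one sees at $t=t_0$.

Adding the $(P_0=c)$, $|c|<t_0$, we get a family of horizontal discs, parametrized by a closed 2-disc, whose boundaries foliate $(\rho\le2)$. The intersection number is locally constant on the connected set of pairs of distinct members, and it vanishes for two levels of $P_0$. So the members are disjoint. As the vectors $\dot P$ do not vanish, the total space of the family is smoothly embedded in $\overline D\times\C$. This proves the claim.

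Moreover every point of $K_1|_D$ lies on a horizontal disc attached to $M$. We only have to consider a point $f(\zeta_0)$ of an inner disc $f$. The graph of $f_2$ has its boundary inside the 1-sheeted torus whose fiber over $\zeta\in S^1$ is $\partial Y_{s(f(\zeta))}$. By the 1-sheeted theorem \cite{F2,S2} there is a graph $h$ attached to this torus with $h(\zeta_0)=f_2(\zeta_0)$. Then $(f_1,h)$ is the required disc.

\sub{c}{Filling spheres}

Fix $R$ such that all our tori lie in $(|w|<R)$. Let $\chi\ge0$ be a smooth convex function vanishing exactly on $(-\infty,R^2]$. Put
$$G_\epsilon=\big(|z|^2+\chi(|w|^2)+\epsilon|w|^2<1\big).$$
The 3-sphere $\partial G_0$ contains $Y$, and $M$ is unknotted when the closure of $\partial G_0\setminus Y$ is a solid torus. For $\epsilon>0$ the domain $G=G_\epsilon$ is strictly convex.

We use the theorem of Bedford and Klingenberg \cite{BK} (see also \cite{E,K}, and \cite[\S1]{DG}, \cite[\S2]{O} for this formulation).

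\smallskip
{\it After an arbitrarily $C^2$-small perturbation, a smooth 2-sphere $S\subset\partial G$ bounds an embedded 3-ball $B\subset\overline G$ with $B\cap\partial G=S$. There is a function $F$ on $B$ without critical points, whose levels are finite unions of holomorphic discs attached to $S$ and of points of $S$. The restriction $F|_S$ is a Morse function, critical only at the complex points of $S$. The discs in its regular levels are embedded and smooth up to the boundary.}

\pa{Transversality} A vector $X$ tangent to $\partial G_\epsilon$ is {\it positive} if $iX$ points strictly inward. By Hopf's lemma the oriented boundary of a disc in a regular level has positive tangent vectors. So it always crosses in the same direction the oriented {\it characteristic foliation}, cut out on $S$ by the complex tangents of $\partial G$. Since it separates $S$, it meets each leaf at most once.

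\pa{Barriers} If $X\subset\overline G$ is compact, avoids $S$, and $G\setminus X$ is pseudoconvex, then $X$ avoids $B$.

Otherwise let $x$ minimize $F$ on $X\cap B$, and take a domain $G'\Subset G$ containing $X\cap B$. The function $-\log\operatorname{dist}(\cdot,\partial(G\setminus X))$ is plurisubharmonic on $G\setminus X$. On the part in $G'$ of the levels below $F(x)$ it is bounded by its maximum on $B\cap\partial G'$. But these levels accumulate at $x$.

\section{Proof of Theorem 1}

In this section $M$ is unknotted and $\hat Y|_D\ne\emptyset$.

\sub{a}{The first disc}

\begin{proposition}
Every neighborhood of $Y$ in $S^1\times\C$ contains an $n$-sheeted torus $M'$ surrounding $Y$, of the same type as $M$, with a horizontal disc attached to it.
\end{proposition}

\pa{Sketch} We take a spanning disc of the knot, roll its collar many times around $M'$, and thicken it to get a sphere. Some disc of the filling goes deep into the roll. Along its boundary the depth is, up to a bounded error, the conjugate of a bounded harmonic function. So from a well chosen point of the disc almost all the boundary appears deep. In the limit we get a disc attached to $M'$, and the hull prevents it from being vertical.

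\pa{Coordinates} Take a torus slightly larger than $M$ and the Riemann maps of its fibers, normalized along a core. They depend continuously on $s$. By Runge's theorem in the fibers, a partition of unity and trigonometric approximation, they are approximated on compact subsets of the interior by a polynomial in $z,z^{-1},w$. Multiply it by a power of $z$ and a constant. We get a polynomial $q$, a number $r>1$ and a solid torus $T\supset Y$ in the given neighborhood, such that
$$(s,q):T\to\T\times r\overline D$$
is a diffeomorphism and $|q|<1$ on $Y$. Put $M'=T\cap(|q|=1)$ and call $Y'$ its vertical filling. Let $\omega$ be a K\"ahler form for which $M'$ is lagrangian.

Choose $k\in\frac1n\Z$ such that the curves of $T$ on which $p=qe^{-iks}$ is a non zero constant do not link the core.

\pa{The spheres} Fix $0<a_-<a_+<2a_-<\min(1,\log r)$. Consider the two disjoint spirals
$$p=\exp(a_\pm e^{-\phi}+i\phi),\qquad\phi\ge0 .$$
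They define two half cylinders in $T$ accumulating on $M'$. Prolonged to negative $\phi$ they reach $\partial T$ along two longitudes. Since $T$ is unknotted, these bound disjoint discs in the closure of $\partial G_0\setminus T$. So we can close up the half cylinders smoothly at $\phi=0$ by two disjoint discs, the {\it caps}, which avoid $Y'$ and the rest of the half cylinders. By general position the caps have finitely many complex points.

For $j\ge2$ cut the two spirals at $\phi=j+1$ and join their ends by a short arc in $(|p|>1)$, so as to get a smooth embedded arc. It defines a totally real annulus $A_j\subset T$. Together with the caps it forms a sphere $S_j\subset\partial G_0$. The {\it depth} $\phi$ on $S_j$ is the continuous determination of $\arg p$ on $A_j$, extended by 0 on the caps. We may assume $\phi\ge j+1$ on the short arc. In the coordinates $(s,\phi)$ the half cylinders are at $C^1$-distance $O(e^{-\phi})$ from $M'$. Hence $\int_{S_j}|\omega|$ is bounded. Here and below bounds are uniform in $j$, and $j$ is large.

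Put $\kappa=|k|+1$ and consider the multivalued holomorphic function
$$g=\log q-i\kappa\log z .$$
On the half cylinders $g=a_\pm e^{-\phi}+\kappa s+i(\phi+ks)$. There the kernel of $d\Im g$ is spanned by the positive vector $\partial_s-k\partial_\phi$, on which $d\Re g\ge1$. Note also that the characteristic leaves of $A_j$ are the arcs on which $s$ is constant.

Now move $S_j$ to a sphere $S'_j\subset\partial G_{\epsilon_j}$, $\epsilon_j>0$, having a filling as in \S1 c). This can be done by a diffeomorphism of $\C^2$ which is as $C^2$-close to the identity as we wish, in particular $1/j$-close. We transport the caps and the depth to $S'_j$, and call $A'_j$ the image of $A_j$. By continuity we can ensure the following.

\smallskip
(1) $\int_{S'_j}|\omega|$ is bounded.

(2) $A'_j$ is totally real. Its characteristic leaves are the fibers of a submersion $s_j:A'_j\to\T$, with $|s_j-s|\le1/j$ and $ds_j>0$ on positive vectors.

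(3) If $X$ is a positive vector tangent to $A'_j$ at a point of depth at most $j$, and $d\Im g(X)=0$, then $d\Re g(X)>0$.
\smallskip

\noindent In (2), $s$ is extended near $T$ as a determination of $\arg z$.

\pa{The discs} Take a point of $S'_j\cap(\phi\ge j)$ where the function $F$ of the filling is smallest. It is not critical for $F|_{S'_j}$. So the regular levels just below pass close to it while staying in $(\phi<j)$. We get a disc $f_j$ of the filling whose boundary $\gamma_j$ satisfies
$$j-1\le\max_{\gamma_j}\phi<j .$$
By transversality (\S1 c)) and (2),

\smallskip
(4) $s_j$ is injective on $\gamma_j\cap A'_j$ and increases along it.

\pa{Area and length} As $\gamma_j$ bounds a region of $S'_j$, Stokes' theorem and (1) bound the area of $f_j$.

Next, the length of $\gamma_j$ in $(\phi\le1)$ is bounded outside any fixed neighborhood of the complex points of the original caps. This is a local form of the reverse isoperimetric inequality (see \cite{Du}), and we recall the argument. The region in question is covered by finitely many fixed balls in which $S'_j=(y_1=y_2=0)$, with $y_1,y_2$ bounded in $C^2$. By total reality $|d^cy_1|+|d^cy_2|$ dominates the length element of $S'_j$. Let $\theta\ge0$ be a cutoff function in such a ball, $y=\pm y_l$, and $t>0$ a regular value of $y\circ f_j$. On the disc, Stokes' theorem gives
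$$\int_{(y=t)}\theta\,|d^cy|=\Big|\int_{(y>t)}d\theta\wedge d^cy+\theta\,dd^cy\Big|\le C\operatorname{area}(f_j).$$
Letting $t\to0$ with both signs bounds $\int_{\gamma_j}\theta\,|d^cy_l|$, as required.

Call {\it deep arcs} the components of $\gamma_j\cap(\phi>0)$ which reach depth 1. Unless it is the whole of $\gamma_j$, a deep arc crosses $(0<\phi<1)$. So their number is bounded.

Fix a closed disc $E\subset\frac12D$ containing no value of $q$ at the complex points of the original caps. The connected curve $q(\gamma_j)$ leaves $E$ and has bounded length in $E$. Therefore some $c_j\in E$ is at distance at least $\tau$ from it, with $\tau>0$ independent of $j$. Otherwise, packing $E$ with disjoint discs of radius $2\tau$, we would find a length at least of order $1/\tau$. Put
$$h_j=q\circ f_j-c_j .$$
Then $\log|h_j|$ is bounded on the circle.

\pa{The depth as a harmonic function} Along any subarc of $\gamma_j$, the increments of $\arg h_j$ and of $\phi$ differ by a bounded amount.

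Indeed the subarc splits into boundedly many pieces, each contained in a deep arc or in $(\phi\le1)$. On a deep arc $h_je^{-i\phi-iks_j}$ has positive real part, and the increment of $s_j$ is at most $2\pi n$ by (4). For the other pieces take a cutoff function $\theta$ equal to 1 near the complex points of the original caps, and supported in small balls on which $\arg(q-c_j)$ has a determination bounded in $C^1$. The form $d\arg(q-c_j)-d(\theta\arg(q-c_j))$ is bounded along $\gamma_j$ and vanishes near the complex points. So the length estimate applies.

In particular $h_j$ has a bounded number of zeros. Write $h_j=b_je^{u_j+iv_j}$, where $b_j$ is a Blaschke product of bounded degree and $u_j+iv_j$ is holomorphic. Then $u_j$ is bounded. Adjusting the unimodular constant in $b_j$ and the additive constant in $v_j$, we obtain

\smallskip
(5) $v_j=\phi\circ f_j+O(1)$ on the circle.
\smallskip

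\noindent As $v_j$ is conjugate to a bounded function, we also have

\smallskip
(6) $v_j\circ\varphi-v_j(\varphi(0))$ is bounded in $L^2(S^1)$, uniformly for $\varphi\in\operatorname{Aut}D$.

\pa{Recentering} Let $W=(|z|>\frac12,\ |q|>\frac12)$, a neighborhood of $M'$ and of $A'_j$. We claim that there is a point $\zeta_j$ with $v_j(\zeta_j)\ge j/4$ and $f_j(\zeta_j)\notin W$.

Suppose not. Then $v_j(a)<j/4$ at each zero $a$ of $b_j$. By (6) and the Hardy--Littlewood maximal theorem, there is a hyperbolic ray from $a$ to the circle along which $v_j\le v_j(a)+O(1)<j/2$. Off this ray the Blaschke factor of $a$ has a continuous argument with values in an interval of length $2\pi$. So $\arg b_j$ has a bounded continuous determination on the compact set $U=(v_j\ge j/2)\subset\overline D$. Since $f_j(U)\subset W$ and $|c_j|<\frac12$, we get on $U$ a continuous determination
$$\psi=\Im g\circ f_j=(\arg q-\kappa\log|z|)\circ f_j=v_j+O(1).$$
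By (5), $\psi$ reaches its maximum on $U$ only at points where $v_j\ge j-O(1)$. These are interior to $U$ relative to $\overline D$. As $\psi$ is harmonic, one of them lies on the circle, and its image belongs to $A'_j$ by (5). At this point the tangential derivative of $\psi$ vanishes and its outer normal derivative is non negative. By the Cauchy--Riemann equations the tangent vector $X$ of $\gamma_j$ satisfies $d\Im g(X)=0$ and $d\Re g(X)\le0$. This contradicts (3) and proves the claim.

By (5), $\zeta_j$ is not on the circle. We reparametrize so that $\zeta_j=0$. Then (5) and (6) show that $\phi\circ f_j\to\infty$ in measure on the circle.

\pa{The limit} The maps $f_j$ are bounded and have bounded Dirichlet integrals. After extraction they converge in the Hardy space $H^2$, and almost everywhere on the circle, to a holomorphic map $f$ with finite Dirichlet integral. Almost all its boundary values lie in $M'$. It is not constant, because $f(0)\notin W$.

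If $\mu_\zeta$ is the harmonic measure of $\zeta\in D$, then
$$\operatorname{dist}(f(\zeta),M')\le\|f-f(\zeta)\|_{L^2(\mu_\zeta)} .$$
The right hand side tends to 0 as $|\zeta|\to1$. Indeed it does for polynomials, which are dense in the Dirichlet space, and it is dominated by the Dirichlet norm by conformal invariance. So $f$ is smooth up to the boundary and attached to $M'$ (\S1 b)).

\pa{The limit is not vertical} Suppose that $f$ covers $\{e^{is}\}\times Y'_s$. Let $X_\lambda$ be the image of $\hat Y$ under $(z,w)\mapsto(\lambda z,w)$. As $\hat Y\cap\partial G_0=Y$, the spheres $S'_j$ stay at a definite distance from $\hat Y$. So they avoid $X_\lambda$ for $|\lambda-1|<2\delta$, where $\delta>0$ is small and fixed. If moreover $|\lambda|>1$, then $G_{\epsilon_j}\setminus X_\lambda$ is pseudoconvex. Thus $X_\lambda$ is a barrier (\S1 c)) and $f_j$ avoids it.

Now put $z_0=e^{is}/(1+\delta)$. For $\delta$ small, \S1 a) gives a point $(z_0,w_0)\in\hat Y$ with $w_0$ interior to $Y'_s$. By Hurwitz's theorem $f_j$ passes through a point $(z_j,w_0)$ with $z_j\to e^{is}$. This point belongs to $X_\lambda$ for $\lambda=z_j/z_0$, which tends to $1+\delta$. This is a contradiction.

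\pa{The limit has $n$ sheets} View the deep arcs as intervals of the circle. Their number is bounded and their total measure tends to the full measure. After extraction they converge to intervals covering the circle. By (4), $s_j\circ f_j$ lifts to an increasing function on each of them, and the sum of the increments is at most $2\pi n$. By Helly's theorem these functions converge, after extraction, to increasing functions, which agree almost everywhere with $s\circ f$ modulo $2\pi n$. Hence $\int_{S^1}d(s\circ f)\le2\pi n$. So the first component of $f$ has degree at most $n$, hence exactly $n$. The proposition is proved.

\sub{b}{The hull}

The proposition and \S1 b) give $e(M)\ge n-1$. Bennequin's inequality \cite{Be} says that an unknotted closed $n$-braid has exponent sum at most $n-1$. Therefore $e(M)=n-1$, horizontal discs are embedded, and all of \S1 b) applies.

\pa{Outer discs} Let $M'$ be a slightly larger torus surrounding $Y$, and $\Delta$ a disc of index 0 attached to $M'$. Then $\Delta$ avoids $\hat Y$.

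Indeed $\partial\Delta$ is a longitude of $M'$ which does not link the core. By unknottedness it bounds a disc in $\partial G_0\setminus Y$. The boundary of a thin neighborhood of this disc is a sphere separating $\partial\Delta$ from $Y$. For small $\epsilon$, a nearby sphere of $\partial G_\epsilon$ separates the traces of $\Delta$ and $\hat Y$ and has a filling $B$. Both $\Delta$ and $\hat Y$ are barriers, so they avoid $B$. Now $B$ cuts $\overline G_\epsilon$ in two. By the local maximum principle each of the two sets stays on the side of its trace. So they are disjoint in $G_\epsilon$, and we let $\epsilon\to0$.

\pa{The non degenerate case} Suppose that $Y$ has an inner disc. It generates the sets $K_t$ and $\Sigma_t$ of \S1 b), and $K_1\subset\hat Y$ by the maximum principle. For $t>1$ we have just seen that $\Sigma_t$ avoids $\hat Y$. So $\hat Y\setminus K_t$ is compact, open in $\hat Y$ and disjoint from $Y$, hence empty. Letting $t\to1$ we get $\hat Y=K_1$. This set has all the properties stated in the theorem.

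\pa{The degenerate case} Suppose that $Y$ has no inner disc. Let $M_t$, $t>1$, be tori decreasing smoothly to $M$ as $t\to1$. By the proposition their vertical fillings have inner discs. So by the previous case the hull of $M_t$ is bounded by a union $\Sigma_t$ of discs of index 0.

Take any sequence of such discs with $t\to1$. A subsequence has a horizontal limit $\Delta$ attached to $M$, with $m(\Delta)\le0$. If the index were 0, we could deform $\Delta$ into an inner disc. So it is negative, and by uniqueness $\Delta$ does not depend on the sequence. Hence over a fixed $z\in D$, the boundary of the fiber of the hull of $M_t$ lies in arbitrarily small discs centered at the points of $\Delta$. So does the whole fiber. Therefore $\hat Y|_D=\Delta|_D$, and Theorem 1 is proved.

\section{Proof of Theorem 2}

\sub{a}{Positive genus}

We place along a curve bounded by $\beta$ a thin disc bundle which has many local holomorphic sections and no global one. The mechanism is the failure of holomorphic averaging, studied by Barrett \cite{Ba} and, by means of the Poincar\'e metric, by Barrett and Diller \cite{BD1,BD2}.

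\pa{The curve} By \cite{R} and a conformal change of the base, $\beta$ is the boundary of a curve $V=(P=0)$ over $D$. Here $P$ is monic of degree $n$ in $w$, holomorphic near $\overline D\times\C$, with simple roots over $S^1$. Adding a small constant to $P$ makes $V$ smooth. It is connected and $\chi(V)=n-e$, where $e$ is the exponent sum. As $e\equiv n-1$ modulo 2, we have $\chi(V)<0$.

Give $V$ its Poincar\'e metric of curvature $-1$ and put $V_r=V\cap(|z|<r)$. Near the boundary use the coordinate $-i\log z=s+iy$. By Schwarz reflection the density of the metric is $1/y$ times a real analytic function, even in $y$ and equal to 1 for $y=0$. So the total geodesic curvature of $\partial V_r$ differs from its length by $O(1-r)$. By Gauss--Bonnet, area minus length tends to $-2\pi\chi(V)$. Fix $r$ close to 1 with
$$\operatorname{area}(V_r)>\operatorname{length}(\partial V_r).\eqno(7)$$
We construct the torus over the circle $(|z|=r)$, which is enough after rescaling.

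\pa{The disc bundle} The holomorphic form $\alpha=dz/P_w$ does not vanish on $V$. For a function $h$ write $\partial h=h'\alpha$. Let $\lambda|\alpha|$ be the Poincar\'e metric, put $c=2(\log\lambda)'$, and consider
$$E=\{(x,t)\in V\times\C:\ |t-c(x)|\le\lambda(x)\}.$$
If $\xi$ is a local inverse of the covering of $V$ by the upper half plane, then $\lambda=|\xi'|/\Im\xi$. The holomorphic functions $t_a=\xi''/\xi'-2\xi'/(\xi-a)$ satisfy
$$|t_a-c|=\lambda\,|\bar\xi-a|/|\xi-a| .$$
So their graphs fill $E$ locally when $a$ runs over the closed lower half plane and $\infty$. On the other hand the curvature equation says that $d(c\alpha)$ is $i$ times the area form. So for $\rho<1$ and $h$ holomorphic near $\overline V_\rho$,
$$\operatorname{area}(V_\rho)=\Big|\int_{\partial V_\rho}(c-h)\alpha\Big|\le\operatorname{length}(\partial V_\rho)\,\max_{\partial V_\rho}\frac{|h-c|}{\lambda}.\eqno(8)$$

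\pa{The torus} Choose a holomorphic vector field $\nu$ along $V$ with $dP(\nu)=1$, and fix $r<r'<1$. The map $(x,t)\mapsto x+\epsilon t\nu(x)$ gives coordinates $(x,t)$ on a fixed neighborhood of $\overline V_{r'}$ in $\C^2$. Let $K$ be the part over $(|z|\le r)$ of the image of $E|_{V_{r'}}$, and $Y$ its part over $(|z|=r)$. For small $\epsilon$, each fiber of $Y$ consists of $n$ discs which are almost round in the coordinate $t$. So $Y$ is the vertical filling of a real analytic torus of type $\beta$. By the criterion of \S1 a), $\hat Y$ contains $K$, which has interior points.

Suppose that $\hat Y$ contains a closed analytic curve $\Gamma$ over $(|z|<r)$. On $Y$, hence on $\hat Y$, we have $P=O(\epsilon)$. So $\Gamma$ lies in the coordinate neighborhood, with $|t|\le C$ and $|z-z(x)|\le C\epsilon$, where $C$ does not depend on $\epsilon$. Put $\rho=r-2C\epsilon$. Then $x$ is a finite branched covering from a part of $\Gamma$ onto a neighborhood of $\overline V_\rho$. The mean value $h$ of $t$ on its fibers is holomorphic.

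Let $u$ be a defining function of $V_r$, strictly subharmonic near $\overline V_r$. For a large constant $A$ the function $|t-c|^2/\lambda^2+Au$ is plurisubharmonic for $x$ near $\overline V_r$ and $|t|\le C$. It is at most $1+O(\epsilon)$ on $Y$, hence on $\Gamma$. By convexity $|h-c|\le(1+O(\epsilon))\lambda$ on $\partial V_\rho$. For small $\epsilon$, (8) now contradicts (7).

\sub{b}{Full twist}

We realize $\Theta_kb$ and $Q$ over two discs and join them by a neck. Over the first disc some strands bound annuli which dive into a thick tube and do not extend as bounded curves.

\pa{Two pieces} Represent the closed braid $b$ by curves $(\zeta^l,h(\zeta))$, $|\zeta|=1$, one for each component. By approximation each $h$ may be taken to be a Laurent polynomial with a pole of order greater than $l$ at 0. Put
$$z=\zeta^l,\qquad g(\zeta)=z\,(-2+\tau h(\zeta)),$$
with $\tau>0$ so small that $|\tau h|<\frac14$ for $\frac14\le|z|\le2$. Let $D_1=D$ and let $D_1^+$ be a slightly larger disc. Let $C_1$ be the union of the annuli $(\zeta^l,g(\zeta))$ over $\overline{D_1^+}\cap(|z|\ge\frac14)$ and of the $n-k$ constant graphs $w=5,6,\dots$ Over $\overline{D_1^+}$, let $K_1$ be the union of $(|w|\le1)$ and of all the vertical translates of $C_1$ by at most $\epsilon$.

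The inner boundaries of the translated annuli lie in $(|w|<1)$. So every point of $K_1$ over $D_1^+$ is on a germ of curve contained in $K_1$. Over the collar $\overline{D_1^+}\setminus D_1$ the fibers consist of $n$ disjoint round discs, of radius 1 or $\epsilon$. Over $S^1$ their centers describe $\Theta_kb$.

By \cite{R}, $Q$ bounds a curve $C_2$ over a smooth Jordan domain $D_2$. It extends over the closure of a slightly larger domain $D_2^+$, unbranched over the collar. We place $D_2^+$ far from $D_1^+$. Let $K_2$ be the union of the vertical translates of $C_2$ by at most $\epsilon$.

\pa{The neck} Join $1\in\partial D_1$ to $\partial D_2$ by an arc $\ell$ crossing each collar once. Over $\ell$ choose $n$ disjoint continuous graphs $c_i$ which follow the centers of the discs of $K_1$ and $K_2$ in the collars. Their braiding in between is at our disposal. We choose it so that the braid obtained by going around $D_1\cup\ell\cup D_2$ is $\beta$.

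Over $\partial D_1\cup\ell\cup\partial D_2$ surround the centers by a continuous family $O$ of $n$ disjoint closed discs of radius at most $\frac32$. Over $\overline{D_j^+}$ we take the radii to be $\frac32$ times those of $K_j$. On $\ell$ choose continuous radii $r_i>0$, smaller than those of $O$. We require them to be smaller than the radii of $K_j$ at $\ell\cap\partial D_j$, and larger at $\ell\cap\partial D_j^+$. Approximate $c_i$ and $\log r_i$ uniformly on $\ell$ by polynomials $\tilde c_i$ and $p_i$. Over a thin closed neighborhood $N$ of $\ell$ put
$$K_0=\bigcup_i\big(|w-\tilde c_i(z)|\le|e^{p_i(z)}|\big).$$
This is a union of holomorphic graphs. We have $K_0\subset K_j$ over $N\cap\overline D_j$, and $K_j\subset K_0$ over $N\cap\partial D_j^+$.

Let $U$ be a smooth Jordan domain obtained by adding to $D_1\cup D_2$ a thin strip along $\ell$, relatively compact in the interior of $N$. Let $K$ be the part of $K_0\cup K_1\cup K_2$ over $\overline U$. By the two inclusions, every point of $K$ over $U$ is on a germ of curve contained in $K$. Extending and smoothing $O$, we get over $\partial U$ a solid torus $Y$ of type $\beta$ containing $K|_{\partial U}$. We identify $\overline U$ with $\overline D$ by a Riemann map when speaking of hulls. By \S1 a), $\hat Y$ contains $K$, which has interior points.

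\pa{Absence of curves} We have $Y\subset(|w|\le R)$ with $R$ independent of $\epsilon$. Over the left half of $S^1$, the components of the fibers of $Y$ around $C_1$ have diameter at most $4\epsilon$.

Suppose that $\hat Y$ contains a closed analytic curve over $U$. It is the zero set of a monic polynomial $P$ in $w$, of some degree $d$, whose roots have modulus at most $R$. Near $\partial U$ the roots are close to $Y$. The number of those close to $Y_s$ is locally constant, so it equals $d/n$. For one of the annuli of $C_1$ consider the subharmonic function
$$u(\zeta)=\tfrac1d\log|P(\zeta^l,g(\zeta))|,\qquad0<|\zeta|<1 .$$
As $g$ has a pole at 0, we can fix $\zeta_0$ with $|g(\zeta_0)|\ge R+1$. Then $u(\zeta_0)\ge0$. On the annulus $(|\zeta_0|/2<|\zeta|<1)$ we have $u\le C$. Along a fixed arc of its outer boundary, $\limsup u\le C+\frac1n\log(4\epsilon)$. The constant $C$ depends neither on $\epsilon$ nor on $P$. For small $\epsilon$ this contradicts the two constants theorem. Theorem 2 is proved.

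\sub{c}{Two and three sheets}

We end with the corollary. For $n=2$ the types are the $\sigma_1^e$ with $e$ odd. Theorem 1 covers $e=\pm1$ and shows that $\hat Y|_D=\emptyset$ for $e=-1$. The map $(z,w)\mapsto(z,zw)$ raises the winding number by 2 and sends the hull into the hull of the image. So $\hat Y|_D=\emptyset$ for all $e<0$. For $e\ge3$ we are in case (a). This gives (i).

By Murasugi \cite{Mu}, a 3-braid closing up to a knot is conjugate to $\Theta_3^d\gamma$, where $d\in\Z$ and $\gamma$ is one of
$$\sigma_1\sigma_2,\qquad(\sigma_1\sigma_2)^2,\qquad\sigma_1^{-p_1}\sigma_2^{q_1}\cdots\sigma_1^{-p_l}\sigma_2^{q_l}\quad(l,p_i,q_i\ge1).$$
A word without $\sigma_2^{-1}$ is the product of a power of $\sigma_1$ and a quasipositive braid. So for $d\ge1$ we are in case (b). Suppose that $d\le0$ and that the braid is quasipositive. Then so is $\gamma$. This excludes the third form, which is smaller than 1 in Dehornoy's order, whereas conjugates of the $\sigma_i$ are larger than 1 (see \cite{DDRW}). For the first two forms the exponent sum forces $d=0$. The first is then unknotted and the second is in case (a). This gives (ii).

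Finally, if a torus with $\hat Y|_D\ne\emptyset$ satisfies the conclusion of Theorem 1, its type bounds a horizontal disc and is quasipositive. If it is knotted, then by (i) or (ii) it contains another torus for which the conclusion fails. This gives (iii).

\end{document}
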